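\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\EDR}{\textit{EDR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title{Characterizing Group-Strategyproof Budget Division with Leontief Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rules that divide a budget among complementary public goods, such as charities, when agents have Leontief preferences. Maximizing Nash welfare is known to be group-strategyproof in this setting. For positive valuations and any number of agents and goods, we determine \emph{all} rules that are unanimous and group-strategyproof, without assuming anonymity, continuity, or fairness. Every such rule is given by a unique system of rights, which specifies at each distribution which groups can raise the funding of which sets of goods. The rule returns the only distribution at which no group wants to use a right, and four conditions describe exactly which systems occur. For two goods, we recover Moulin's generalized median rules. For anonymous rules, his phantom voters become almost submodular integer quotas. If the outcome depends continuously on the agents' contributions and is unaffected by splitting them, then the rule must clear a market with submodular supply.
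\end{abstract}

\section{Introduction}

A rule for dividing a common budget has to rely on what people report about their preferences. When there are two projects, we know exactly which rules elicit these reports truthfully: the generalized median rules of \citet{Moul80}. A designer can search this family for a rule with whatever further properties she needs. With three or more projects, efficient and truthful rules are typically dictatorial or unfair, and the rules that escape these impossibilities are poorly understood.

\citet{BGSS23} found a striking exception. They consider donors with \emph{Leontief preferences}: each donor has ideal proportions in which charities should be funded, and evaluates a distribution by the charity that is furthest behind. Their \emph{equilibrium distribution rule} (\EDR), which maximizes Nash welfare, is efficient, fair, and group-strategyproof for any number of charities. This raises the question of which family \EDR{} belongs to, that is, what takes the place of Moulin's theorem on this domain.

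\begin{example}\label{ex:intro}
Two donors give \$550 each to charities $a$, $b$, and $c$. Their ideal proportions are $6:2:1$ and $1:2:3$. Call a charity \emph{critical} for a donor if it receives the smallest fraction of her ideal amount. She benefits from a small change exactly if all of her critical charities gain. We now give the donors rights to raise the funding of sets of charities, and look for a distribution at which no right is worth using. The two donors together may always raise any proper subset of the charities.
\begin{itemize}
\item Suppose that a single donor may raise any set that receives less than her contribution. Then only $(550,220,330)$ survives. This is the outcome of \EDR.
\item Suppose instead that a single donor may raise one charity but never two at once, whatever the amounts. Then only $(600,200,300)$ survives. These rights also define a group-strategyproof rule.
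\item If a single donor may raise every proper subset, no distribution survives. If she may raise none, every efficient distribution survives. Neither choice defines a rule.
\end{itemize}
\end{example}

Our main result (Theorem~\ref{thm:main}) says that \emph{every} unanimous and group-strategyproof rule arises from rights in this way, and it identifies the systems of rights that work. It holds for any number of agents and charities, on the domain of all positive Leontief valuations. Each system satisfying four conditions leaves exactly one distribution at every profile, and this gives a bijection between such systems and rules. We do not assume continuity; it follows from the axioms. Group-strategyproofness can be replaced by strategyproofness and non-bossiness.

The description becomes numerical under natural symmetry requirements.
\begin{itemize}
\item \emph{Anonymous rules} are given by integer quotas: a group can raise a set of charities if its size exceeds the quota of that set. The quotas are submodular up to an error of one (Theorem~\ref{thm:anon}).
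\item \emph{Split-invariant rules} give the same outcome when a donor divides her contribution among several accounts. If they are continuous in contributions, they are market equilibrium rules with a submodular supply (Theorem~\ref{thm:market}). Thus, the equilibrium structure from which \EDR{} was constructed is forced by axioms that mention neither equilibria nor fairness.
\item For a fixed population, markets do not suffice. There is an anonymous group-strategyproof rule that no market induces (Proposition~\ref{prop:nonmarket}).
\end{itemize}

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} sets up the model. The characterization is stated in Section~\ref{sec:rights}. Sections~\ref{sec:anon} and~\ref{sec:market} treat anonymous rules and variable contributions, and Section~\ref{sec:discussion} discusses the scope of the results. Most proofs are in the Appendix, which also covers nonlinear Leontief utilities and zero valuations.

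\section{Related work}\label{sec:related}

\subsection{Strategyproof choice of public goods}
Moulin's theorem has been extended to separable preferences in several dimensions by \citet{BoJo83} and \citet{BGS93}, and to constrained sets of outcomes by \citet{BMN97} and \citet{BMS98}. These rules decide each coordinate separately. The rules in this paper generally do not, because a right concerns a whole set of charities. On richer domains, strategyproofness leads to dictatorship \citep{Zhou91,More99}. \citet{BBM10} study when individual and group-strategyproofness coincide.

\subsection{Budget aggregation and donor coordination}
For linear utilities, \citet{BBPS21} show that efficiency and strategyproofness exclude even minimal fairness. For $\ell_1$ preferences, \citet{FPPV21} introduce moving-phantom mechanisms, and \citet{BFSU24} show that these do not exhaust the anonymous, neutral, continuous, and strategyproof rules.

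The papers closest to ours are those of \citet{BGSS23,BGSS24}. The first introduces \EDR{} and the notion of critical charities, on which we rely throughout. The second characterizes \EDR{} among continuous rules by group-strategyproofness and core fair share. Both concern a single rule. We know of no earlier description of the whole class for three or more charities. Group-strategyproof or strategyproof division of \emph{private} goods under Leontief preferences is studied by \citet{Nico04} and \citet{LiXu13}.

\subsection{Effectivity functions and tropical medians}
Describing a rule by what groups can enforce is the idea behind effectivity functions \citep{MoPe82}. Our condition (W2) has the same form as convexity of effectivity functions, which guarantees a nonempty core \citep{Pele84}. Our rights, however, are local: they concern directions of change and vary with the distribution. One of our anonymous rules is, in logarithmic coordinates, the tropical median of \citet{CoJo22}. Almost additive integer set functions like our constant quotas also occur in the classification of compactified Jacobians by \citet{PaTo23}.

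\section{The model}\label{sec:model}

Let $N$ be a set of $n\ge1$ \emph{agents} and $A$ a set of $m\ge2$ \emph{charities}. We normalize the endowment to $1$. A \emph{distribution} is a vector $\delta\in\R^A_{\ge0}$ with $\delta(A)=1$, where $\delta(S)=\sum_{x\in S}\delta(x)$. The set of distributions is $\Delta$, and $\Delta^+$ consists of those with full support. Inequalities, minima, and maxima of vectors are taken componentwise.

A \emph{valuation} is a vector $v\in\R^A_{>0}$. It induces the Leontief utility function
\[
u_v(\delta)=\min_{x\in A}\frac{\delta(x)}{v(x)},
\]
whose unique maximizer $v/v(A)$ is the \emph{peak}. In particular, each $\delta\in\Delta^+$ is a valuation with peak $\delta$. A \emph{profile} $P=(v_i)_{i\in N}$ lists the agents' valuations, and we write $u_i$ for $u_{v_i}$. A \emph{rule} $f$ maps profiles to distributions. Until Section~\ref{sec:market}, individual contributions are fixed and the rule may depend on them in any way.

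\begin{definition}
In the following, utilities are taken with respect to $P$. A rule $f$ is
\begin{itemize}
\item \emph{unanimous} if it returns the common peak whenever all valuations are equal;
\item \emph{group-strategyproof} if there are no group $G$ and profiles $P,P'$ that agree outside $G$ such that $u_i(f(P'))\ge u_i(f(P))$ for all $i\in G$, with at least one strict inequality;
\item \emph{strategyproof} if this holds for groups of size one;
\item \emph{non-bossy} if, whenever $P,P'$ differ only for agent $i$ and $u_i(f(P'))=u_i(f(P))$, we have $u_j(f(P'))\le u_j(f(P))$ for all $j$.
\end{itemize}
\end{definition}

This notion of group-strategyproofness is the one that \citet{BGSS23} establish for \EDR. It implies strategyproofness and non-bossiness (consider the group $\{i,j\}$). In its presence, unanimity only requires that every distribution in $\Delta^+$ be a possible outcome.

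\section{Systems of rights}\label{sec:rights}

All proofs for this section are in Appendix~\ref{app:main}.

\subsection{Stable distributions}

Given a profile and a distribution $\delta$, the \emph{critical charities} of agent $i$ are
\[
T_{\delta,i}=\arg\min_{x\in A}\ \delta(x)/v_i(x).
\]
The agents who gain when the charities in $S$ are raised slightly at the expense of all others are
\[
N_\delta(S)=\{i\in N: T_{\delta,i}\subseteq S\}.
\]

\begin{definition}
A \emph{system of rights} $W$ assigns to each $\delta\in\Delta^+$ a set $W(\delta)$ of pairs $(G,S)$ with $G\subseteq N$ and $\emptyset\ne S\subsetneq A$. If $(G,S)\in W(\delta)$, we say that $G$ \emph{can raise} $S$ at $\delta$. A distribution $\delta\in\Delta^+$ is \emph{stable} at a profile if there is no $(G,S)\in W(\delta)$ with $G\subseteq N_\delta(S)$.
\end{definition}

\begin{example}\label{ex:edr}
Let agent $i$ contribute $C_i\ge0$, and write $C_G=\sum_{i\in G}C_i$, so that $C_N=1$. Let $G$ be able to raise $S$ at $\delta$ if and only if $C_G>\delta(S)$. Then $\delta$ is stable if and only if $C_{N_\delta(S)}\le\delta(S)$ for all $S$. By Hall's theorem, this means that $\delta$ can be financed with every agent paying only for her critical charities. This is the condition that determines \EDR{} \citep[Lemma~1]{BGSS23}.
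\end{example}

\subsection{Admissible systems}

Rights have to be consistent at each distribution, and they have to fit together across distributions. To state the second requirement, fix distinct $\delta,\delta'\in\Delta^+$. The \emph{growth factor} of charity $x$ is $\rho(x)=\delta'(x)/\delta(x)$. We write $A_{\ge t}=\{x:\rho(x)\ge t\}$ and define $A_{>t}$, $A_{\le t}$, and $A_{<t}$ likewise. A \emph{threshold assignment} gives each agent $i$ one of the growth factors, denoted by $t_i$, such that $t_i>1$ for at least one agent. We write $N_{\ge t}=\{i:t_i\ge t\}$ and $N_{<t}=N\setminus N_{\ge t}$.

\begin{definition}
A system of rights $W$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[label=(W\arabic*)]
\item \emph{Monotonicity.} The group $N$ can raise every nonempty proper subset of $A$ at every $\delta$. If $(G,S)\in W(\delta)$, $G\subseteq G'$, and $\emptyset\ne S'\subseteq S$, then $(G',S')\in W(\delta)$.
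\item \emph{Convexity.} If $(G,S),(G',S')\in W(\delta)$, and $S\cap S'\ne\emptyset$ or $G\cap G'=\emptyset$, then
\[
(G\cap G',S\cap S')\in W(\delta)\quad\text{or}\quad(G\cup G',S\cup S')\in W(\delta).
\]
\item \emph{Openness.} For each $(G,S)$, the set $\{\delta:(G,S)\in W(\delta)\}$ is open in $\Delta^+$.
\item \emph{Decisiveness.} For all distinct $\delta,\delta'\in\Delta^+$ and every threshold assignment,
\[
(N_{\ge t},A_{\ge t})\in W(\delta)\ \text{ for some }t,\quad\text{or}\quad (N_{<t},A_{<t})\in W(\delta')\ \text{ for some }t\le1.
\]
\end{enumerate}
\end{definition}

Convexity limits how many rights there can be. For instance, two disjoint groups cannot raise complementary sets at the same distribution, because $(N,A)$ is never a right. With (W1), this shows that the empty group has no rights. Decisiveness asks for sufficiently many rights: a change from $\delta$ to $\delta'$ can be initiated by those who gain most or reversed by those who lose most. It holds in particular if
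\begin{equation}\label{eq:strong}
(G,A_{\ge1})\in W(\delta)\quad\text{or}\quad(N\setminus G,A_{<1})\in W(\delta')\qquad\text{for all }G\text{ and all }\delta\ne\delta'.
\end{equation}
The rights of \EDR{} satisfy \eqref{eq:strong} because $\delta(A_{\ge1})+\delta'(A_{<1})<1$.

\subsection{The characterization}

\begin{theorem}\label{thm:main}
For a rule $f$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $f$ is unanimous and group-strategyproof.
\item $f$ is unanimous, strategyproof, and non-bossy.
\item There is an admissible system of rights under which $f(P)$ is stable at every profile~$P$.
\end{enumerate}
Every admissible system has exactly one stable distribution at each profile, and different admissible systems induce different rules. All of these rules are efficient and continuous.
\end{theorem}

The rights can be read off the rule: $G$ can raise $S$ at $\delta$ if it can obtain more for every charity in $S$ when all other agents report $\delta$. The first step of the proof shows that a group that can do so at all can do so by an arbitrarily small change. It follows that only critical charities matter for whether a given distribution is chosen. For the converse, the difficulty is existence, since a system of rights need not come from any objective function. We show that convexity makes the admissible directions of improvement at an unstable distribution a contractible set, and then apply a fixed-point argument. Decisiveness yields uniqueness and group-strategyproofness.

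\begin{example}\label{ex:moulin}
Let $A=\{a,b\}$ and identify $\delta$ with $\delta(a)\in(0,1)$. By (W2), the pairs $(G,\{a\})$ and $(N\setminus G,\{b\})$ are never rights at the same point. By (W4), for $\delta<\delta'$, the former is a right at $\delta$ or the latter is a right at $\delta'$. Together with (W3), this gives a number $\alpha_G\in[0,1]$ such that $G$ can raise $a$ exactly below $\alpha_G$ and $N\setminus G$ can raise $b$ exactly above $\alpha_G$. By (W1), $\alpha_G$ is nondecreasing in $G$, with $\alpha_\emptyset=0$ and $\alpha_N=1$. For peaks $p_i$, the stable distribution is
\[
\max_{G\subseteq N}\ \min\big(\{\alpha_G\}\cup\{p_i:i\in G\}\big),
\]
which is the formula of \citet{Moul80}.
\end{example}

\section{Anonymous rules}\label{sec:anon}

A rule is \emph{anonymous} if permuting the agents' reports never changes the outcome. The rights of a group then depend only on its size.

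\begin{definition}
A \emph{quota system of size $k$} assigns to each $\delta\in\Delta^+$ a nondecreasing function $\kappa_\delta\colon2^A\to[0,k]$ with $\kappa_\delta(\emptyset)=0$, $\kappa_\delta(A)=k$, and $\kappa_\delta(S)<k$ for $S\ne A$, such that $\kappa_\delta(S)$ is upper semicontinuous in $\delta$. It \emph{separates} an ordered pair of distinct distributions $(\delta,\delta')$ if
\[
\kappa_\delta(A_{\ge t})+\kappa_{\delta'}(A_{<t})<k\qquad\text{for some }t\le1.
\]
\end{definition}

\begin{theorem}\label{thm:anon}
Let $\kappa$ be an integer-valued quota system of size $n$ that satisfies
\begin{equation}\label{eq:almost}
\kappa_\delta(S\cap S')+\kappa_\delta(S\cup S')\le\kappa_\delta(S)+\kappa_\delta(S')+1\qquad\text{for all }\delta,S,S'
\end{equation}
and separates every pair with $\kappa_\delta(A_{>1})>0$. Then each profile has exactly one $\delta\in\Delta^+$ with
\[
|N_\delta(S)|\le\kappa_\delta(S)\qquad\text{for all }S\subseteq A.
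\]
The rules obtained in this way are precisely the anonymous, unanimous, and group-strategyproof rules.
\end{theorem}

The proof is in Appendix~\ref{app:quota}. With two charities, $\kappa_\delta(\{a\})$ counts how many of Moulin's $n-1$ phantom voters are at or below $\delta(a)$. With equal contributions, \EDR{} has the quotas $\lfloor n\delta(S)\rfloor$. If $n$ and $m$ are coprime, the constant quotas $\lfloor n|S|/m\rfloor$ also qualify. They select the tropical median of the logarithms of the valuations \citep{CoJo22}. For $n=2$ and $m=3$, this is the second rule of Example~\ref{ex:intro}, which we now generalize.

\begin{example}\label{ex:large}
Let $n=2$. Declare some sets of charities \emph{large}, so that supersets of large sets are large and exactly one of $S$ and $A\setminus S$ is large. Give quota $1$ to large proper subsets and quota $0$ to sets that are not large. The quotas of two complementary proper subsets add up to $1$, so all pairs are separated. Inequality \eqref{eq:almost} holds because two sets that are not large cannot cover $A$.

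The induced rule has a closed form. Let $\lambda$ be the largest number for which $\{x:v_1(x)/v_2(x)\ge\lambda\}$ is large. Then the outcome is proportional to $\max(v_1,\lambda v_2)$. Indeed, at this distribution the two critical sets are $\{x:v_1(x)/v_2(x)\ge\lambda\}$ and $\{x:v_1(x)/v_2(x)\le\lambda\}$; both are large and they cover $A$. Thus a generalized median reappears, now taken over the charities.
\end{example}

\section{Variable contributions}\label{sec:market}

We now let the population and the contributions vary. A \emph{donation rule} consists of a rule $f^C$ for each finite set of agents and each vector $C$ of nonnegative contributions with $C_N=1$. It is unanimous or group-strategyproof if every $f^C$ is. It is \emph{split-invariant} if the outcome depends only on the total contribution behind each valuation; in particular, agents who contribute nothing are ignored. It is \emph{continuous in contributions} if $f^C(P)$ is continuous in $C$ for every $P$. The proofs for this section are in Appendix~\ref{app:quota}.

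\subsection{Market rules}

A \emph{supply} is a quota system of size $1$ that separates all pairs and in which every $\kappa_\delta$ is submodular. It determines the sets
\[
\Sigma(\delta)=\{s\in\Delta:s(S)\le\kappa_\delta(S)\text{ for all }S\subseteq A\}.
\]
We say that $\delta\in\Delta^+$ \emph{clears the market} if the agents can spend their contributions on their critical charities so that the vector of total spending lies in $\Sigma(\delta)$. To explain the name, read $\delta$ as a vector of prices. The critical charities of an agent are then the goods with the highest value per unit of price, and $\Sigma(\delta)$ describes how much has to be spent on each good at these prices.

\begin{theorem}\label{thm:market}
For every supply, all contributions, and every profile, exactly one distribution clears the market. The donation rules obtained in this way are precisely those that are unanimous, group-strategyproof, split-invariant, and continuous in contributions. For every supply, $\Sigma(\delta)$ is a single point for almost all $\delta$.
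\end{theorem}

For example, take any continuous and strictly increasing functions $g_x\colon(0,1)\to\R_{>0}$ and let
\[
\kappa_\delta(S)=\frac{\sum_{x\in S}g_x(\delta(x))}{\sum_{x\in A}g_x(\delta(x))}.
\]
All pairs are separated with $t=1$, so this is a supply. If each $g_x$ is the identity, we obtain \EDR. Still, Theorem~\ref{thm:main} cannot be reduced to markets, even for anonymous rules.

\begin{proposition}\label{prop:nonmarket}
For two agents and nine charities, there is an anonymous, unanimous, and group-strategyproof rule that does not coincide with the market rule of any supply at equal contributions.
\end{proposition}

\subsection{The place of \EDR}

A rule satisfies \emph{unanimous fair share} if its outcome is at least $C_G\,p$ whenever all members of a group $G$ report the same valuation with peak $p$ \citep[cf.][]{ABM20}. This is the guarantee that the group could secure by donating on its own.

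\begin{corollary}\label{cor:edr}
For any fixed contributions, \EDR{} is the only group-strategyproof rule that satisfies unanimous fair share.
\end{corollary}

Compared with \citet{BGSS24}, this drops continuity and weakens core fair share. It also shows that properties established by \citet{BGSS23} already determine their rule. Let the endowment vary with the contributions, and suppose that a rule is \emph{contribution-monotonic}: no charity loses when a contribution grows. Suppose also that it follows the common peak whenever all agents with a positive contribution agree. Raising the contributions outside $G$ from zero shows that it satisfies unanimous fair share. Hence, if it is group-strategyproof, it is \EDR.

\section{Discussion}\label{sec:discussion}

On the Leontief domain, group-strategyproofness leaves a designer one thing to choose: which groups can raise which sets of charities at which distributions. Theorem~\ref{thm:main} states exactly which choices are possible. The result does not depend on utilities being linear in the amounts. For minima of arbitrary increasing functions, the same characterization holds with a condition close to \eqref{eq:strong} in place of (W4); see Appendix~\ref{app:nonlinear}.

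Our characterization has two limits. First, it is stated for positive valuations. If zero valuations are allowed, every unanimous and group-strategyproof rule is still described by its rights whenever the outcome has full support. If the rule gives every agent positive utility, this extends to all profiles (Appendix~\ref{app:zero}). We do not determine which admissible systems extend to that larger domain. Second, we do not describe strategyproof rules that are bossy. A further question is algorithmic. Our existence proof uses Brouwer's theorem, and we do not know whether stable distributions can be approximated efficiently for all admissible systems.

\begin{thebibliography}{99}\small
\bibitem[Aziz et al.(2020)]{ABM20} H.~Aziz, A.~Bogomolnaia, and H.~Moulin. Fair mixing: The case of dichotomous preferences. \emph{ACM Transactions on Economics and Computation}, 8(4), 2020.
\bibitem[Barber\`a et al.(1993)]{BGS93} S.~Barber\`a, F.~Gul, and E.~Stacchetti. Generalized median voter schemes and committees. \emph{Journal of Economic Theory}, 61:262--289, 1993.
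\bibitem[Barber\`a et al.(1997)]{BMN97} S.~Barber\`a, J.~Mass\'o, and A.~Neme. Voting under constraints. \emph{Journal of Economic Theory}, 76:298--321, 1997.
\bibitem[Barber\`a et al.(1998)]{BMS98} S.~Barber\`a, J.~Mass\'o, and S.~Serizawa. Strategy-proof voting on compact ranges. \emph{Games and Economic Behavior}, 25:272--291, 1998.
\bibitem[Barber\`a et al.(2010)]{BBM10} S.~Barber\`a, D.~Berga, and B.~Moreno. Individual versus group strategy-proofness: When do they coincide? \emph{Journal of Economic Theory}, 145:1648--1674, 2010.
\bibitem[Border and Jordan(1983)]{BoJo83} K.~C. Border and J.~S. Jordan. Straightforward elections, unanimity and phantom voters. \emph{Review of Economic Studies}, 50:153--170, 1983.
\bibitem[Brandl et al.(2021)]{BBPS21} F.~Brandl, F.~Brandt, D.~Peters, and C.~Stricker. Distribution rules under dichotomous preferences: Two out of three ain't bad. In \emph{Proceedings of the 22nd ACM Conference on Economics and Computation}, 2021.
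\bibitem[Brandt et al.(2023)]{BGSS23} F.~Brandt, M.~Greger, E.~Segal-Halevi, and W.~Suksompong. Coordinating charitable donations with Leontief preferences. arXiv:2305.10286, 2023.
\bibitem[Brandt et al.(2024)]{BGSS24} F.~Brandt, M.~Greger, E.~Segal-Halevi, and W.~Suksompong. Optimal budget aggregation with star-shaped preference domains. arXiv:2402.15904, 2024.
\bibitem[Com\u{a}neci and Joswig(2022)]{CoJo22} A.~Com\u{a}neci and M.~Joswig. Tropical medians by transportation. arXiv:2205.00036, 2022.
\bibitem[de Berg et al.(2024)]{BFSU24} M.~de Berg, R.~Freeman, U.~Schmidt-Kraepelin, and M.~Utke. Truthful budget aggregation: Beyond moving-phantom mechanisms. arXiv:2405.20303, 2024.
\bibitem[Frank(1982)]{Fran82} A.~Frank. An algorithm for submodular functions on graphs. \emph{Annals of Discrete Mathematics}, 16:97--120, 1982.
\bibitem[Freeman et al.(2021)]{FPPV21} R.~Freeman, D.~M. Pennock, D.~Peters, and J.~Wortman Vaughan. Truthful aggregation of budget proposals. \emph{Journal of Economic Theory}, 193:105234, 2021.
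\bibitem[Li and Xue(2013)]{LiXu13} J.~Li and J.~Xue. Egalitarian division under Leontief preferences. \emph{Economic Theory}, 54:597--622, 2013.
\bibitem[Michael(1956)]{Mich56} E.~Michael. Continuous selections II. \emph{Annals of Mathematics}, 64:562--580, 1956.
\bibitem[Moreno(1999)]{More99} D.~Moreno. Strategy-proof allocation mechanisms for pure public goods economies when preferences are monotonic. \emph{Economic Theory}, 13:183--197, 1999.
\bibitem[Moulin(1980)]{Moul80} H.~Moulin. On strategy-proofness and single peakedness. \emph{Public Choice}, 35:437--455, 1980.
\bibitem[Moulin and Peleg(1982)]{MoPe82} H.~Moulin and B.~Peleg. Cores of effectivity functions and implementation theory. \emph{Journal of Mathematical Economics}, 10:115--145, 1982.
\bibitem[Nicol\`o(2004)]{Nico04} A.~Nicol\`o. Efficiency and truthfulness with Leontief preferences. A note on two-agent, two-good economies. \emph{Review of Economic Design}, 8:373--382, 2004.
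\bibitem[Pagani and Tommasi(2023)]{PaTo23} N.~Pagani and O.~Tommasi. Geometry of genus one fine compactified universal Jacobians. \emph{International Mathematics Research Notices}, 2023.
\bibitem[Peleg(1984)]{Pele84} B.~Peleg. \emph{Game Theoretic Analysis of Voting in Committees}. Cambridge University Press, 1984.
\bibitem[Zhou(1991)]{Zhou91} L.~Zhou. Impossibility of strategy-proof mechanisms in economies with pure public goods. \emph{Review of Economic Studies}, 58:107--119, 1991.
\end{thebibliography}

\appendix
\section*{APPENDIX}

\section{Proofs omitted from Section~\ref{sec:rights}}\label{app:main}

The \emph{floor} of agent $i$ at $\delta$ is the vector $\varphi_{\delta,i}=u_i(\delta)v_i$. It satisfies $\varphi_{\delta,i}\le\delta$, with equality exactly on $T_{\delta,i}$. Writing $\gg$ for strict inequality in all coordinates, we have
\begin{equation}\label{eq:floor}
u_i(z)\ge u_i(\delta)\iff z\ge\varphi_{\delta,i},\qquad u_i(z)>u_i(\delta)\iff z\gg\varphi_{\delta,i}.
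\end{equation}
If $q\le\delta$ is a positive vector that equals $\delta$ in some coordinate, then the valuation $q$ has floor $q$ at $\delta$.

Call $\delta$ \emph{tight} if every charity is critical for some agent, that is, if $\delta=\max_i\varphi_{\delta,i}$. In that case, every other distribution gives less to some charity and is therefore strictly worse for some agent. In particular, tight distributions are efficient \citep[cf.][Lemma~2]{BGSS23}. Under (W1), every stable distribution is tight, since otherwise $N$ could raise $\bigcup_iT_{\delta,i}$.

For $\delta\in\Delta^+$, $\emptyset\ne S\subsetneq A$, and $\lambda\ge0$, let $\delta^{S,\lambda}\in\Delta^+$ be obtained from $\delta$ by multiplying the amounts in $S$ by $1+\lambda$ and rescaling. A \emph{test profile} for $(G,S)$ at $\delta$ is one in which the members of $G$ report $\delta^{S,\lambda}$ for a common $\lambda>0$ and all others report $\delta$. At $\delta$, the members of $G$ then have critical set $S$ and the others have critical set $A$. Hence, if $W$ satisfies (W1) and the empty group has no rights,
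\begin{equation}\label{eq:test}
(G,S)\in W(\delta)\iff\delta\text{ is not stable at the test profile.}
\end{equation}

\subsection{From individuals to groups}

\begin{lemma}\label{lem:basic}
Let $f$ be unanimous, strategyproof, and non-bossy, and let $\delta=f(P)$.
\begin{enumerate}[label=(\alph*)]
\item $\delta$ has full support and is tight.
\item If every agent's floor at $\delta$ is at least as high in $P'$ as in $P$, then $f(P')=\delta$.
\item $f$ is group-strategyproof.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that a single agent $i$ changes her report so that her floor at $\delta$ rises from $\varphi$ to $\varphi'\ge\varphi$, and let $z$ be the new outcome. Strategyproofness at the new profile gives $z\ge\varphi'$. Strategyproofness at the old profile excludes $z\gg\varphi$. So $z(x)=\varphi'(x)=\varphi(x)$ for some $x$, and $i$ is indifferent between $z$ and $\delta$ under both reports. Applying non-bossiness in both directions, we obtain:
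\begin{equation}\label{eq:indiff}
\text{all agents are indifferent between $z$ and $\delta$, agent $i$ under both reports.}
\end{equation}

(a) If $\delta$ has a zero entry, all utilities and floors are zero. Switch the agents one at a time to a common valuation. By \eqref{eq:indiff}, all utilities remain zero, contradicting unanimity. So $\delta\in\Delta^+$.

Now let $q=\max_i\varphi_{\delta,i}$, so that $u_q(\delta)=1$, and switch the agents one at a time to the valuation $q$. By induction and \eqref{eq:indiff}, after each step the agents who have not switched keep their original floors and $u_q$ equals $1$ at the current outcome. The next switch therefore again raises a floor to $q$. At the end, unanimity gives $1=1/q(A)$. As $q\le\delta$, this means $q=\delta$.

(b) It suffices to consider a change by one agent. By (a), the new outcome $z$ is the maximum of the floors at $z$ in the new profile. By \eqref{eq:indiff}, these are also the floors at $\delta$. So $z\le\delta$, and hence $z=\delta$.

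(c) Suppose that a group $G$ can obtain $\delta'$, which all members weakly prefer and $j\in G$ strictly prefers to $\delta$. Let $q=\min(\delta,\delta')$. Then $u_q(\delta)=u_q(\delta')=1$, and by \eqref{eq:floor}, each member's floor at $\delta$ is at most $q$. Keep the reports outside $G$ fixed. By (b), the outcome is $\delta$ if any subset of $G$ reports $q$ and the other members are truthful. Also by (b), the outcome is $\delta'$ if all members report $\delta'$.

Start with all members reporting $q$, and switch them one at a time to $\delta'$, beginning with $j$. Let $\delta=z^0,z^1,\dots,z^k=\delta'$ be the outcomes. By strategyproofness, $u_q(z^\ell)$ is nonincreasing in $\ell$, so it is constant. By non-bossiness, agent $j$, whose valuation is $\delta'$ after the first step, does not gain in any later step. Since $z^k$ is her peak, $z^1=\delta'$. Thus, when the other members report $q$, agent $j$ obtains $\delta$ by reporting $v_j$ and $\delta'$ by reporting $\delta'$. This contradicts strategyproofness.
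\end{proof}

\subsection{The rights of a rule}

Throughout this subsection, $f$ is unanimous and group-strategyproof. For $\delta\in\Delta^+$ and $\emptyset\ne S\subsetneq A$, put $(G,S)$ into $W(\delta)$ if there is a profile in which all agents outside $G$ report $\delta$ and whose outcome exceeds $\delta$ on every charity in $S$. By unanimity, $N$ has all rights and the empty group has none. The rest of (W1) is immediate.

We use the following observation, which is checked by comparing coordinates inside and outside $S$:
\begin{equation}\label{eq:line}
\text{if }z\in\Delta\text{ and }z=\max(\alpha\delta^{S,\lambda},\beta\delta)\text{ with }\alpha,\beta\ge0,\text{ then }z=\delta^{S,\mu}\text{ for some }\mu\in[0,\lambda].
\end{equation}
By Lemma~\ref{lem:basic}(a), it applies to the outcome of every test profile.

\begin{lemma}\label{lem:small}
If $(G,S)\in W(\delta)$, then there are test profiles for $(G,S)$ at $\delta$ with outcome $\delta^{S,\mu}$ for arbitrarily small $\mu>0$.
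\end{lemma}

\begin{proof}
Let $M$ be the set of all $\mu>0$ for which $\delta^{S,\mu}$ is the outcome of such a test profile. By assumption, $G$ can obtain some $z\in\Delta^+$ that exceeds $\delta$ on $S$. For large $\lambda$, the valuation $\delta^{S,\lambda}$ has its critical charities at $z$ inside $S$, so it strictly prefers $z$ to $\delta$. By group-strategyproofness, the outcome of the corresponding test profile is not $\delta$. Hence $M\ne\emptyset$.

Suppose that $\omega=\inf M>0$. Choose $\lambda<\omega$ and $\mu\in M$, both close to $\omega$. The valuation $\delta^{S,\lambda}$ assigns utility close to $1$ to $\delta^{S,\mu}$, while its utility for $\delta$ stays bounded away from $1$. By group-strategyproofness, the test profile with parameter $\lambda$ does not have outcome $\delta$. By \eqref{eq:line}, $M$ then contains a number that is at most $\lambda$, a contradiction.
\end{proof}

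\begin{lemma}\label{lem:rep}
At every profile $P$, the outcome $f(P)$ is the unique stable distribution.
\end{lemma}

\begin{proof}
Let $\delta=f(P)$, and suppose that $(G,S)\in W(\delta)$ with $G\subseteq N_\delta(S)$. By Lemma~\ref{lem:basic}(b), the outcome remains $\delta$ if all agents outside $G$ switch to $\delta$. By Lemma~\ref{lem:small}, $G$ can then obtain $\delta^{S,\mu}$ for arbitrarily small $\mu>0$. For $i\in G$, we have $\delta^{S,\mu}>\delta\ge\varphi_{\delta,i}$ on $S$ and $\delta>\varphi_{\delta,i}$ outside $S$. So all members of $G$ strictly gain if $\mu$ is small, a contradiction. Hence $f(P)$ is stable.

Conversely, let $\delta$ be stable at $P$, and let $G$ be the set of agents whose report is not $\delta$. We show $f(P)=\delta$ by induction on $|G|$. The case $G=\emptyset$ is unanimity. Suppose that $z=f(P)\ne\delta$. Since $\delta$ is tight, some agent $j$ strictly prefers $\delta$ to $z$. If an agent $i\in G$ switches to $\delta$, then $\delta$ remains stable and, by induction, becomes the outcome. So if $i$ weakly preferred $\delta$ to $z$, the group $\{i,j\}$ could manipulate. Thus, all members of $G$ strictly prefer $z$, and their critical charities at $\delta$ lie in $S=\{x:z(x)>\delta(x)\}$. The profile $P$ itself shows that $(G,S)\in W(\delta)$. This contradicts stability.
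\end{proof}

\begin{lemma}\label{lem:open}
$W$ satisfies \textup{(W3)}, and $f$ is continuous.
\end{lemma}

\begin{proof}
Let $(G,S)\in W(\delta)$; we may assume $G\ne N$. Take a test profile in which $G$ reports $r=\delta^{S,\lambda}$ and whose outcome is $\delta^{S,\mu}$ with $\mu>0$. Let $\delta_k\to\delta$, and let $z_k$ be the outcome when $G$ reports $r$ and all others report $\delta_k$. Group-strategyproofness for $N\setminus G$ gives
\[
u_{\delta_k}(z_k)\ge u_{\delta_k}(\delta^{S,\mu})\qquad\text{and}\qquad u_\delta(\delta^{S,\mu})\ge u_\delta(z_k).
\]
So every limit point $z$ of $(z_k)$ satisfies $u_\delta(z)=u_\delta(\delta^{S,\mu})$. Since each $z_k$ is tight, we also have $z=\max(u_r(z)r,u_\delta(z)\delta)$. By \eqref{eq:line}, $z=\delta^{S,\nu}$ for some $\nu\ge0$. As $u_\delta(\delta^{S,\nu})=1/(1+\nu\delta(S))$, it follows that $\nu=\mu$. Hence $z_k\to\delta^{S,\mu}$. For large $k$, therefore, $z_k$ exceeds $\delta_k$ on $S$, and $(G,S)\in W(\delta_k)$.

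For continuity, let $P_k\to P$ and $\delta_k=f(P_k)$. If $x$ is critical for an agent with valuation $v$ at a distribution $\delta\in\Delta^+$, then
\begin{equation}\label{eq:ratio}
\delta(x)/\delta(y)\le v(x)/v(y)\qquad\text{for all }y\in A.
\end{equation}
Since the $\delta_k$ are tight, every limit point $\delta$ of $(\delta_k)$ lies in $\Delta^+$. Along a subsequence converging to $\delta$, the critical sets at $(P_k,\delta_k)$ are eventually contained in those at $(P,\delta)$. By (W3), if $\delta$ were unstable at $P$, then $\delta_k$ would be unstable at $P_k$ for some $k$. So $\delta=f(P)$ by Lemma~\ref{lem:rep}.
\end{proof}

\begin{lemma}\label{lem:convex}
$W$ satisfies \textup{(W2)}.
\end{lemma}

\begin{proof}
Let $(G,S)$ and $(G',S')$ be as in (W2), and suppose that neither $(G\cap G',S\cap S')$ nor $(G\cup G',S\cup S')$ is in $W(\delta)$. For $\varepsilon\ge0$, define a profile $P_\varepsilon$ as follows. Agents in $G\cap G'$ (if any) report $\delta^{S\cap S',1}$. Agents in $G\setminus G'$ report $\delta^{S,\varepsilon}$, and agents in $G'\setminus G$ report $\delta^{S',\varepsilon}$. All others report $\delta$.

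Then $\delta$ is stable at $P_0$, so $f(P_\varepsilon)\to\delta$ as $\varepsilon\to0$ by Lemmas~\ref{lem:rep} and~\ref{lem:open}. Fix a small $\varepsilon>0$ such that, at $z=f(P_\varepsilon)$, both $(G,S)$ and $(G',S')$ are rights and $T_{z,i}\subseteq S\cap S'$ for all $i\in G\cap G'$. Let $\sigma(x)=z(x)/\delta(x)$ and $\sigma_0=\min_x\sigma(x)$.

Since $z$ is stable, some member of $G$ has a critical charity outside $S$. She must belong to $G\setminus G'$, and so $\sigma\ge(1+\varepsilon)\sigma_0$ on $S$. In the same way, $\sigma\ge(1+\varepsilon)\sigma_0$ on $S'$. Thus, the minimum $\sigma_0$ is attained only outside $S\cup S'$. In particular, $S\cup S'\ne A$ and $z\ne\delta$.

Let $\widehat P$ be obtained from $P_\varepsilon$ by letting all agents in $(G\setminus G')\cup(G'\setminus G)$ report $\delta^{S\cup S',\varepsilon}$. For $R\in\{S,S',S\cup S'\}$, the critical set of the valuation $\delta^{R,\varepsilon}$ at $z$ is
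\[
\{x:\sigma(x)=\sigma_0\}\cup\{x\in R:\sigma(x)=(1+\varepsilon)\sigma_0\}.
\]
So critical sets at $z$ only grow when we pass to $\widehat P$, and $z$ is stable at $\widehat P$.

But $\delta$ is also stable at $\widehat P$. Indeed, for a proper subset $R$ of $A$, the group $N_\delta(R)$ is $G\cup G'$ if $R\supseteq S\cup S'$. Otherwise, it is $G\cap G'$ if $R\supseteq S\cap S'$, and it is empty in the remaining case. By (W1) and our assumption, this group cannot raise $R$. Two stable distributions contradict Lemma~\ref{lem:rep}.
\end{proof}

\begin{lemma}\label{lem:decisive}
$W$ satisfies \textup{(W4)}.
\end{lemma}

\begin{proof}
Suppose that (W4) fails for $\delta$, $\delta'$, and $(t_i)_{i\in N}$. Let $P$ be the profile with $v_i=\min(\delta,\delta'/t_i)$. Since $\delta/v_i=\max(1,t_i/\rho)$ and $\delta'/v_i=\max(\rho,t_i)$, we have
\[
T_{\delta,i}=A_{\ge t_i},\qquad u_i(\delta)=1,\qquad T_{\delta',i}=A_{\le t_i},\qquad u_i(\delta')=t_i.
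\]
Suppose that $(N_\delta(S),S)\in W(\delta)$, and let $t$ be the smallest threshold in $N_\delta(S)$. Then $A_{\ge t}\subseteq S$ and $N_\delta(S)\subseteq N_{\ge t}$. So $(N_{\ge t},A_{\ge t})\in W(\delta)$, contrary to our assumption. Hence $\delta$ is stable at $P$.

Let $P'$ be obtained from $P$ by letting all agents in $N_{\ge1}$ report $\delta'$. Suppose that $(N_{\delta'}(S),S)\in W(\delta')$ at $P'$. All members of this group have thresholds below $1$. Let $t'$ be the largest of them, and choose $t\in(t',1]$ with $A_{<t}=A_{\le t'}$. Then $A_{<t}\subseteq S$ and $N_{\delta'}(S)\subseteq N_{<t}$. So $(N_{<t},A_{<t})\in W(\delta')$, again contrary to our assumption. Hence $\delta'$ is stable at $P'$.

By Lemma~\ref{lem:rep}, $f(P)=\delta$ and $f(P')=\delta'$. Since some $t_i$ exceeds $1$, the group $N_{\ge1}$ can manipulate, a contradiction.
\end{proof}

\subsection{The rule of a system of rights}

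We use the finite-dimensional selection theorem of \citet[Theorem~1.2]{Mich56}. It states that a lower semicontinuous correspondence from a paracompact space of dimension at most $d+1$ to a complete metric space has a continuous selection, provided that its values are nonempty, closed, and $d$-connected, and form an equi-locally $d$-connected family. We only need the case in which there are finitely many values, each a contractible finite union of simplices in $\R^A$. The local condition then holds, because a sufficiently small ball around a point meets each value in a set that is empty or star-shaped about that point.

\begin{lemma}\label{lem:exist}
If $W$ satisfies \textup{(W1)--(W3)}, then every profile has a stable distribution.
\end{lemma}

\begin{proof}
Suppose that some profile has none. Then, for every $\delta\in\Delta^+$, the family
\[
\B(\delta)=\{S:(N_\delta(S),S)\in W(\delta)\}
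\]
of nonempty proper subsets of $A$ is nonempty.

\emph{Step 1: Uncrossing.} We have $N_\delta(S)\cap N_\delta(S')=N_\delta(S\cap S')$, which is empty if $S\cap S'=\emptyset$. Moreover, $N_\delta(S)\cup N_\delta(S')\subseteq N_\delta(S\cup S')$. By (W1) and (W2), $S,S'\in\B(\delta)$ thus implies $S\cap S'\in\B(\delta)$ or $S\cup S'\in\B(\delta)$. Consequently, if $M$ is an inclusion-minimal member of $\B(\delta)$, then
\begin{equation}\label{eq:join}
S\cup M\in\B(\delta)\qquad\text{for all }S\in\B(\delta).
\end{equation}

\emph{Step 2: A contractible set of directions.} Let
\[
Y(\delta)=\big\{w\in[0,1]^A:\{x:w(x)\ge t\}\in\B(\delta)\text{ for all }t\in(0,1]\big\}.
\]
This is the union, over all chains in $\B(\delta)$, of the simplices spanned by the indicator vectors of the chain. Every $w\in Y(\delta)$ has an entry $1$ and an entry $0$. To contract $Y(\delta)$ to the point $\one_M$, first follow $\max(w,\lambda\one_M)$ as $\lambda$ goes from $0$ to $1$, and then follow $\max(\lambda w,\one_M)$ as $\lambda$ goes from $1$ to $0$. All upper level sets along the way have the form $S$, $S\cup M$, or $M$ with $S\in\B(\delta)$. By \eqref{eq:join}, the homotopy stays in $Y(\delta)$.

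If $\delta'$ is close to $\delta$, then $T_{\delta',i}\subseteq T_{\delta,i}$ for all $i$. By (W1) and (W3), we get $\B(\delta')\supseteq\B(\delta)$ and so $Y(\delta')\supseteq Y(\delta)$. Hence $Y$ is lower semicontinuous, and Michael's theorem gives a continuous selection $\delta\mapsto w_\delta\in Y(\delta)$.

\emph{Step 3: A fixed point.} Choose $L$ with $e^L>v_i(x)/v_i(y)$ for all $i,x,y$, and let
\[
K=\Big\{\xi\in\R^A:\sum_x\xi(x)=0,\ \ \xi(x)-\xi(y)\le L\text{ for all }x,y\Big\}.
\]
For $\xi\in K$, let $\delta_\xi$ be the distribution proportional to $(e^{\xi(x)})_{x\in A}$. Map $\xi$ to the point of $K$ nearest to $\xi+w_{\delta_\xi}$. By Brouwer's theorem, this map has a fixed point $\xi$. With $\delta=\delta_\xi$ and $w=w_\delta$, this means that
\begin{equation}\label{eq:vi}
\langle w,\xi'-\xi\rangle\le0\qquad\text{for all }\xi'\in K.
\end{equation}
The set $S=\{x:w(x)=1\}$ is in $\B(\delta)$. The empty group has no rights, so $S$ contains a charity $x$ that is critical for some agent. By \eqref{eq:ratio}, $\xi(x)-\xi(y)<L$ for all $y$. Therefore, $\xi'=\xi+\varepsilon(\one_{\{x\}}-\frac1m\one_A)$ lies in $K$ for small $\varepsilon>0$. Since $w$ has an entry $0$, we get $\langle w,\xi'-\xi\rangle\ge\varepsilon/m>0$, contradicting \eqref{eq:vi}.
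\end{proof}

\begin{lemma}\label{lem:compare}
Let $W$ satisfy \textup{(W4)}, let $\delta$ be stable at $P$, and let $\delta'$ be stable at $P'$. Suppose that every agent whose report differs in $P$ and $P'$ weakly prefers $\delta'$ to $\delta$. Then no agent strictly prefers $\delta'$ to $\delta$. Here, preferences are those of $P$.
\end{lemma}

\begin{proof}
We may assume $\delta\ne\delta'$. Let $t_i=\min\{\rho(x):x\in T_{\delta,i}\}$. Then $T_{\delta,i}\subseteq A_{\ge t_i}$ and $u_i(\delta')\le t_iu_i(\delta)$. If $\rho(x)>t_i$, then
\[
\delta'(x)/v_i(x)\ge\rho(x)u_i(\delta)>u_i(\delta'),
\]
so $T_{\delta',i}\subseteq A_{\le t_i}$ at $P$.

If some agent strictly prefers $\delta'$, her $t_i$ exceeds $1$, and we have a threshold assignment. For every $t$, we have $N_{\ge t}\subseteq N_\delta(A_{\ge t})$. So the first alternative of (W4) contradicts the stability of $\delta$. For $t\le1$, the agents in $N_{<t}$ strictly prefer $\delta$ and thus have the same report in $P'$ as in $P$. Hence $N_{<t}\subseteq N_{\delta'}(A_{<t})$ at $P'$, and the second alternative contradicts the stability of $\delta'$.
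\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (i) and (ii) are equivalent by Lemma~\ref{lem:basic}(c). They imply (iii) by Lemmas~\ref{lem:rep}--\ref{lem:decisive}, and they imply efficiency and continuity by Lemmas~\ref{lem:basic}(a) and~\ref{lem:open}.

Let $W$ be admissible. Every profile has a stable distribution by Lemma~\ref{lem:exist}. If $\delta\ne\delta'$ were both stable, then some agent would strictly prefer $\delta'$, since $\delta'$ is tight. This contradicts Lemma~\ref{lem:compare} with $P'=P$. So $W$ induces a rule, which is group-strategyproof by Lemma~\ref{lem:compare}. It is unanimous because all charities are critical at a common peak, which is therefore stable. Thus (iii) implies (i). Finally, by \eqref{eq:test}, $(G,S)\in W(\delta)$ holds if and only if the outcome of the test profile differs from $\delta$. So the rule determines $W$.
\end{proof}

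\section{Proofs omitted from Sections~\ref{sec:anon} and~\ref{sec:market}}\label{app:quota}

We prove Theorems~\ref{thm:anon} and~\ref{thm:market} together. The \emph{weight} $\omega(G)$ of a group is $|G|$ in the first theorem and $C_G$ in the second. The total weight $k$ is $n$ or $1$, respectively. Given a quota system, let
\begin{equation}\label{eq:quota}
W(\delta)=\{(G,S):\emptyset\ne S\subsetneq A,\ \omega(G)>\kappa_\delta(S)\}.
\end{equation}
Then $\delta$ is stable if and only if $\omega(N_\delta(S))\le\kappa_\delta(S)$ for all $S$.

In the setting of Theorem~\ref{thm:market}, this is equivalent to market clearing. To see this, note that $g(S)=C_{N_\delta(S)}$ is supermodular, with $g(\emptyset)=0$ and $g(A)=1$. By the separation theorem of \citet{Fran82}, a supermodular function lies below a submodular one (both vanishing at $\emptyset$) if and only if some additive function $s$ lies between them. By Hall's theorem, a distribution $s$ satisfies $s(S)\ge g(S)$ for all $S$ if and only if it arises from spending on critical charities.

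\begin{proof}[Proof of Theorems~\ref{thm:anon} and~\ref{thm:market}]
\emph{Sufficiency.} We show that \eqref{eq:quota} is admissible. Conditions (W1) and (W3) follow from the definition of a quota system.

For (W2), let $(G,S)$ and $(G',S')$ be as in that condition. The sum $\omega(G)+\omega(G')$ exceeds $\kappa_\delta(S)+\kappa_\delta(S')$, and it does so by at least $2$ in Theorem~\ref{thm:anon}. In both cases,
\[
\omega(G\cap G')+\omega(G\cup G')>\kappa_\delta(S\cap S')+\kappa_\delta(S\cup S').
\]
If $\omega(G\cap G')>\kappa_\delta(S\cap S')$, then $G\cap G'\ne\emptyset$, so $S\cap S'\ne\emptyset$ and $(G\cap G',S\cap S')$ is a right. Otherwise, $\omega(G\cup G')>\kappa_\delta(S\cup S')$, so $S\cup S'\ne A$ and $(G\cup G',S\cup S')$ is a right.

For (W4), suppose that $t$ separates $(\delta,\delta')$. Then $A_{\ge t}$ and $A_{<t}$ are both nonempty. Since $\omega(N_{\ge t})+\omega(N_{<t})=k$, one of the two groups exceeds its quota. The only other case is $\kappa_\delta(A_{>1})=0$ in Theorem~\ref{thm:anon}. There, $(N_{\ge t},A_{\ge t})\in W(\delta)$ for the smallest growth factor $t$ above $1$.

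Theorem~\ref{thm:main} now gives existence, uniqueness, unanimity, and group-strategyproofness. Anonymity and split-invariance follow from uniqueness. For continuity in contributions, fix $P$ and let $C^\ell\to C$. By \eqref{eq:ratio}, every limit point $\delta$ of the outcomes lies in $\Delta^+$. Suppose that $C_{N_\delta(S)}>\kappa_\delta(S)$ for some $S$. Near $\delta$, the group $N_\delta(S)$ can only grow, and the quota is upper semicontinuous. So the same inequality would hold for some $C^\ell$ and its outcome, which is impossible. Hence $\delta=f^C(P)$.

\emph{Necessity.} Apply Theorem~\ref{thm:main}, separately for each population and each $C$ in the case of Theorem~\ref{thm:market}. By \eqref{eq:test} and anonymity or split-invariance, whether $G$ can raise $S$ at $\delta$ depends only on $\omega(G)$. By (W1), the set of weights that cannot raise $S$ at $\delta$ is downward closed, contains $0$, and does not contain $k$. In Theorem~\ref{thm:market}, it is also closed, by continuity in contributions applied to a test profile with two agents. Let $\kappa_\delta(S)$ be its maximum, and put $\kappa_\delta(\emptyset)=0$ and $\kappa_\delta(A)=k$. Then \eqref{eq:quota} holds, and $\kappa$ is a quota system by (W1) and (W3).

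The inequality \eqref{eq:almost} and submodularity are trivial for nested sets. Let $S,S'$ be incomparable, and let $\alpha,\beta,\gamma,\eta$ be the quotas of $S$, $S'$, $S\cap S'$, and $S\cup S'$ at $\delta$. If the required inequality fails, then $\alpha+\beta+2\varepsilon\le\gamma+\eta$, where $\varepsilon=1$ in Theorem~\ref{thm:anon} and $\varepsilon>0$ is small in Theorem~\ref{thm:market}. Choose groups with
\[
\omega(G\cap G')=\gamma,\qquad\omega(G\setminus G')=\alpha-\gamma+\varepsilon,\qquad\omega(G'\setminus G)=\beta-\gamma+\varepsilon,
\]
taking $G\cap G'=\emptyset$ if $\gamma=0$. This is possible because $\omega(G\cup G')\le\eta\le k$. Then $(G,S)$ and $(G',S')$ are rights, but neither their intersection nor their union is. This contradicts (W2).

For separation, fix $\delta\ne\delta'$. Assign each growth factor $t$ as the threshold of agents with total weight $\kappa_\delta(A_{\ge t})-\kappa_\delta(A_{>t})$. In Theorem~\ref{thm:market}, use one agent for each growth factor, possibly with contribution zero; then some agent has a threshold above $1$. In Theorem~\ref{thm:anon}, this holds if $\kappa_\delta(A_{>1})>0$. By construction, $\omega(N_{\ge t})=\kappa_\delta(A_{\ge t})$ for all $t$, so the first alternative of (W4) fails. The second alternative gives $k-\kappa_\delta(A_{\ge t})>\kappa_{\delta'}(A_{<t})$ for some $t\le1$, as required.

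\emph{Almost all $\Sigma(\delta)$ are single points.} Fix a supply and a nonempty proper subset $S$. By submodularity, the interval $I_\delta=[1-\kappa_\delta(A\setminus S),\kappa_\delta(S)]$ is nonempty. If $\delta'=\delta^{S,\lambda}$ with $\lambda>0$, separation gives $\kappa_\delta(S)<1-\kappa_{\delta'}(A\setminus S)$. So along each segment on which the proportions within $S$ and within $A\setminus S$ are fixed, the intervals $I_\delta$ are pairwise disjoint. All but countably many of them are points. By Fubini's theorem, almost every $\delta$ satisfies $\kappa_\delta(S)+\kappa_\delta(A\setminus S)=1$ for all $S$. For such $\delta$, the function $\kappa_\delta$ is both submodular and supermodular, hence additive, and $\Sigma(\delta)$ is a single point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonmarket}]
Divide the nine charities into three fields of three. Call a set large if it contains a majority of at least two fields, and consider the rule of Example~\ref{ex:large}. Suppose that it is the market rule of a supply $\kappa$ at contributions $(\frac12,\frac12)$. Since a rule determines its rights, $\kappa_\delta(S)<\frac12$ for every $\delta$ and every $S$ that is not large. Fix $\delta$ and take $s\in\Sigma(\delta)$; this set is nonempty because $\delta$ clears the market when both agents report $\delta$.

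Consider the $27$ sets that consist of one whole field and one charity from each other field. None of them is large, so each has $s(S)<\frac12$. But every charity lies in $15$ of them, so the average of $s(S)$ is $\frac59$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edr}]
\EDR{} is group-strategyproof. It satisfies unanimous fair share: if the members of $G$ have peak $p$ and critical set $T$ at the outcome $\delta$, then $C_G\le\delta(T)=u_p(\delta)p(T)\le u_p(\delta)$, and so $\delta\ge C_Gp$.

Conversely, let $f$ have both properties. Taking $G=N$ shows that $f$ is unanimous, so it has a system of rights $W$. If $C_G>\delta(S)$, there is $p\in\Delta^+$ such that $C_Gp$ exceeds $\delta$ on $S$. By reporting $p$, the group $G$ obtains at least $C_Gp$, so $(G,S)\in W(\delta)$. Thus $W$ contains all rights of Example~\ref{ex:edr}. Hence $f(P)$ is stable under those rights and is the outcome of \EDR.
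\end{proof}

\section{Other utility domains}

\subsection{Nonlinear Leontief utilities}\label{app:nonlinear}

Following \citet{LiXu13} and \citet[Appendix~A.2]{BGSS23}, let agents report utility functions
\[
u_i(\delta)=\min_{x\in A}h_{i,x}(\delta(x)),
\]
where each $h_{i,x}$ is continuous and strictly increasing with $h_{i,x}(0)=0$. The critical charities are those attaining the minimum. Consider the following condition.
\begin{enumerate}[label=(W4$'$),leftmargin=3.5em]
\item For all distinct $\delta,\delta'\in\Delta^+$, all $G\subseteq N$, and all $j\in G$,
\[
(G,A_{\ge1})\in W(\delta),\quad\text{or}\quad(\{j\},A_{>1})\in W(\delta),\quad\text{or}\quad(N\setminus G,A_{<1})\in W(\delta').
\]
\end{enumerate}

\begin{theorem}
On this domain, the unanimous and group-strategyproof rules correspond bijectively to the systems of rights that satisfy \textup{(W1)--(W3)} and \textup{(W4$'$)}. The rule returns the unique stable distribution.
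\end{theorem}

\begin{proof}
Define floors by $\varphi_{\delta,i}(x)=h_{i,x}^{-1}(u_i(\delta))$, so that \eqref{eq:floor} remains valid. The proofs of Lemmas~\ref{lem:basic}--\ref{lem:rep} use arbitrary reports only through their floors, so they are unchanged. The proofs of Lemmas~\ref{lem:open} and~\ref{lem:convex} involve only linear valuations and give (W3) and (W2). In Lemma~\ref{lem:exist}, choose $L$ such that $h_{i,y}(e^{-L})<h_{i,x}(1/m)$ for all $i,x,y$. If $\xi\in K$ and $\xi(x)-\xi(y)=L$, then $\delta_\xi(x)\ge1/m$ and $\delta_\xi(y)\le e^{-L}$. So $x$ is critical for nobody, which is what Step~3 needs. It remains to replace Lemmas~\ref{lem:decisive} and~\ref{lem:compare}.

Suppose that the rights of a rule violate (W4$'$). Give agent $j$ the valuation $\min(\delta,\delta'/t)$, where $t$ is the smallest growth factor above $1$. Give the other members of $G$ the valuation $\min(\delta,\delta')$. Give each $i\notin G$ functions with $h_{i,x}(\delta(x))=1$ for all $x$ and $h_{i,x}(\delta'(x))=\frac12$ for $x\in A_{<1}$. The critical sets at $\delta$ are $A_{>1}$, $A_{\ge1}$, and $A$, respectively, so $\delta$ is stable. At $\delta'$, the agents outside $G$ have critical set $A_{<1}$, so $\delta'$ is stable once all members of $G$ report $\delta'$. This benefits $j$ and leaves the other members indifferent, contradicting group-strategyproofness.

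Conversely, assume (W4$'$), and suppose that in the situation of Lemma~\ref{lem:compare} some agent $j$ strictly prefers $\delta'$. Then $T_{\delta,j}\subseteq A_{>1}$. The group $G=N_\delta(A_{\ge1})$ contains all agents who weakly prefer $\delta'$. So each $i\notin G$ has the same report in $P$ and $P'$, and for $x\in A_{\ge1}$ we have $h_{i,x}(\delta'(x))\ge u_i(\delta)>u_i(\delta')$. Thus $T_{\delta',i}\subseteq A_{<1}$. Each of the three alternatives in (W4$'$) now contradicts stability. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Zero valuations}\label{app:zero}

Now allow all nonzero valuations in $\R^A_{\ge0}$. Utilities and critical charities are then defined by minimizing over the charities that the agent values positively.

\begin{proposition}
Let $f$ be unanimous and group-strategyproof on this domain, and let $W$ be the system of rights of its restriction to positive valuations. If $f(P)$ has full support, then it is the unique stable distribution at $P$.
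\end{proposition}

\begin{proof}
Let $\delta=f(P)$, and fix any $\delta'\in\Delta^+$. Replace all zero valuations by positive numbers so small that utilities and critical sets at $\delta$ and $\delta'$ do not change. Call the new profile $P'$. This raises the floors at $\delta$. We make the change one agent at a time. The argument for \eqref{eq:indiff} shows that such a step leaves all utilities unchanged. Outcomes are efficient, since otherwise all agents could report a dominating distribution. Efficient distributions with the same utilities coincide \citep[Lemma~3]{BGSS23}, so each step leaves the outcome unchanged. Hence $f(P')=\delta$. Each of $\delta$ and $\delta'$ is stable at $P$ if and only if it is stable at $P'$, and the claim follows from Theorem~\ref{thm:main}.
\end{proof}

Suppose in addition that $f$ gives every agent positive utility. By efficiency, the support of $f(P)$ is then the set $B$ of charities that somebody values. If $|B|\ge2$, the proposition applies to the restriction of $f$ to valuations supported in $B$. So $f$ is described at every profile by one admissible system for each set $B$. In particular, for positive contributions, Corollary~\ref{cor:edr} also holds when zero valuations are allowed.

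\end{document}
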